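# Exact Fidelity Scaling at Infinite Randomness: Unsupervised Recovery of the Critical Point and Tunneling Exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Yee, Collins, Koh and Rutkowski trained a fidelity-based autoencoder on disordered transverse field Ising chains of at most 14 spins and fitted a tunneling exponent $\psi=0.48\pm0.08$. We determine the exact large-$L$ behavior of the ground-state fidelity of this chain and derive label-free estimators with proved guarantees. On the field scale $L^{-2/3}$, the critical fidelity converges to an explicit product over a Poisson process. The fidelity susceptibility is of order $L^{4/3}$ and has a one-sided $3/4$-stable limit law. For slightly larger field differences $\varepsilon$, we prove $-\ln F\sim AL\varepsilon^{3/2}$ with $A$ explicit. The overlaps of one disorder sample locate the critical field to within $L^{-1/2}$ up to logarithms, which is the optimal rate. Two overlaps of a second sample give an estimator converging to $\psi=1/2$, however weak the disorder. All results are analytical and concern the exact ground state.

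## 1 Introduction

An unsupervised method should find a transition, and identify its type, from unlabeled states. This is especially hard at an infinite-randomness fixed point (IRFP), where rare regions dominate.

**Learning from overlaps.** The Prometheus Q-VAE [1] compresses wavefunctions with a fidelity loss. For the disordered transverse field Ising model (DTFIM) at $L=12$, it gives values of $\psi$ between 0.25 and 0.48, depending on the disorder. Its input has size $2^L$, and its authors describe the fit as a consistency check. We ask what the overlaps themselves determine.

**Clean vs. random criticality.** In the clean critical chain, the fidelity susceptibility grows as $L^2$ and $-\ln F\propto L\varepsilon$ [2, 3]. In the random chain, the usual rule $\chi\sim L^{2/\nu}$ would give $L$ or $L^2$, according to which of Fisher's correlation lengths [4] is used. Simulations of a related XY chain suggested stretched-exponential growth [5, 6]. None of these describes the DTFIM.

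**Contributions.** (1) We obtain the scaling limit of the fidelity at the IRFP, with its constants. (2) We prove that a single sample locates the critical point at the optimal rate, up to logarithms. (3) We give a consistent estimator of $\psi$ that needs no fitting. The critical condition [7] and the value $\psi=1/2$ [4] are known. The fidelity laws and the recovery guarantees are, to our knowledge, new.

## 2 Methods

**Disordered TFIM.** Let $\Psi(h)$ be the ground state of
$$H=-\sum_{i=1}^{L-1}\sigma^z_i\sigma^z_{i+1}-\sum_{i=1}^L h_i\sigma^x_i .$$
Let $w_i$ be i.i.d. on a bounded interval, with density bounded above and below by positive constants. The parameter $h$ ranges over a compact interval, and we allow two scans.

- *Additive:* $h_i=h+w_i$, with all fields bounded below by a positive constant.
- *Multiplicative:* $h_i=hw_i$ with $h>0$. A fixed unitary removes the signs, so we take $h_i>0$.

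The interior of the interval contains the critical field $h_c$, defined by $\mathbb E\ln h_i=0$. At $h_c$, set
$$\mu=\mathbb E\,\partial_h\ln h_i,\qquad \sigma^2=\operatorname{Var}\ln h_i .$$
For the uniform disorder of half-width $W$ in [1], the additive scan covers $0<W<e/2$. The multiplicative scan covers every $W>0$, including $W=2$.

**Fidelity.** Write $F(h,h')=|\langle\Psi(h)|\Psi(h')\rangle|$, and define $\chi$ by $F(h,h+\varepsilon)=1-\chi(h)\varepsilon^2/2+o(\varepsilon^2)$. Put
$$Y_i=-\sum_{k\le i}\ln h_k,\qquad \varphi_{2i}=e^{Y_i},\qquad \varphi_{2i+1}=e^{-Y_i}.$$
Let $K$ be the symmetric tridiagonal $2L\times2L$ matrix with zero diagonal and $K_{n,n+1}=(-1)^{n+1}/(\varphi_n\varphi_{n+1})$. Let $S=\operatorname{sgn}K$.

Up to fixed signs, the odd–even block $G$ of $S$ is the polar factor of the Jordan–Wigner coupling matrix. The free-fermion formula $F=|\det\frac{G+G'}2|^{1/2}$ [8, 6] therefore reads
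$$F^8=\det\Big(1-\tfrac14(S-S')^2\Big),\qquad \chi=\tfrac1{16}\|\dot S\|^2. \tag{1}$$
Dots denote $\partial_h$. Matrix norms are Frobenius norms unless marked otherwise.

**Critical property extraction.** Fix $\eta=10^{-4}$ and $\varepsilon_*=L^{-2/3+\eta}$. On one disorder sample, minimize over a grid of spacing $1/L$:
$$\hat h=\arg\min_h F(h,h+1/L).$$
On an independent sample, compute
$$\hat\psi=\log_2\frac{\ln F(\hat h,\hat h+\varepsilon_*)}{\ln F(\hat h,\hat h+\varepsilon_*/2)}-1 .$$
Both estimators see only overlaps. By (1), simulating them takes $O(L)$ matrix factorizations of size $O(L)$.

The second definition has a heuristic motivation. Regions of length $\ell$ have density $1/\ell$ and logarithmic energy scale $\ell^\psi$. Two competing couplings in such a region are comparable with probability about $\ell^{-\psi}$. A field shift $\varepsilon$ reverses their order when $\ell\sim1/\varepsilon$, which suggests $-\ln F\sim L\varepsilon^{1+\psi}$. The proofs do not use this argument.

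## 3 Results

### 3.1 Fidelity at the infinite-randomness point

Set
$$a=\frac{2^{3/2}\zeta(3)}{\pi^{5/2}\sigma},\qquad \Theta(x)=\arctan e^x .$$
Let $\Pi$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $\frac32a\,\ell^{-5/2}\,dx\,d\ell$.

**Theorem 1.** *Let $h_0=h_0(L)$ be deterministic, with $|h_0-h_c|\le L^{-0.45}$. As $L\to\infty$, the following hold.*

*(i) In finite-dimensional distributions in $(u,v)$,*
$$F(h_0+uL^{-2/3},\,h_0+vL^{-2/3})\ \Longrightarrow\ \prod_{(x,\ell)\in\Pi}\cos\frac{\Theta(x+\mu\ell u)-\Theta(x+\mu\ell v)}2 .$$

*(ii) For every $s\ge0$,*
$$\mathbb E\exp\big(-s\chi(h_0)/L^{4/3}\big)\ \longrightarrow\ \exp\Big(-\frac{\sqrt2\,\zeta(3)\,\Gamma(3/4)}{\pi^2}\,\frac{\mu^{3/2}}{\sigma}\,s^{3/4}\Big).$$

*(iii) If $L^{2/3}\varepsilon\to\infty$ and $\varepsilon\le\varepsilon_*$, then in probability*
$$\frac{-\ln F(h_0,h_0+\varepsilon)}{L\varepsilon^{3/2}}\ \longrightarrow\ A=-\frac{3a\mu^{3/2}}2\int_0^\infty\frac{dy}{y^{5/2}}\int_{\mathbb R}\ln\cos\frac{\Theta(x+y)-\Theta(x)}2\,dx,$$
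*and $0<A<\infty$.*

The limit in (i) is the overlap of product states of qubits. Each qubit comes from two nearly equal extrema of $Y$, with detuning $x$ and separation $\ell L^{2/3}$. The disorder law enters only through $\mu^{3/2}/\sigma$.

### 3.2 Critical point and tunneling exponent

**Theorem 2.** *There is a constant $C$ such that*
$$|\hat h-h_c|\le(\ln L)^C L^{-1/2},$$
*except with probability smaller than every inverse power of $L$. Moreover, $\hat\psi\to1/2$ in probability. No estimator based on one sample has error $o_{\mathbb P}(L^{-1/2})$ locally uniformly in the disorder law, even if it sees every $h_i$.*

The proofs are in Appendices A–D. Table 1 compares the results with [1].

*Table 1: Label-free analysis of the DTFIM.*

| | Q-VAE [1] | This work |
|---|---|---|
| Simulation cost | Exponential in $L$ | Polynomial in $L$ |
| Critical field | Quoted errors 0.03–0.06 | $L^{-1/2}$ up to logarithms |
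| $\psi$ at $W=0.2,\ 0.5,\ 1$ | 0.25, 0.35, 0.42 | Converges to $1/2$ |
| $\psi$ at $W=2$ | $0.48\pm0.08$ | Converges to $1/2$ (multiplicative scan) |
| Disorder samples | 100 | 2 |
| Evidence | Fits at $L\le14$ | Proof as $L\to\infty$ |

## 4 Related Work

**Fidelity in disordered chains.** The closest studies are the simulations of Garnerone, Jacobson, Haas and Zanardi [5, 6]. They found that the susceptibility is not self-averaging at the Ising transition of a random XY chain. Theorem 1(ii) proves this feature for the DTFIM and excludes, for that model, the stretched exponential proposed in [6]. Vasseur and Moore [9] treated overlaps under a local perturbation. Komissarov, Holder and Queiroz [10] related zero-mode resonances to a different quantum metric, that of the position operator.

**Rare degeneracies.** The decimation rule is due to Ma, Dasgupta and Hu [11] and to Fisher [4]. Nearly degenerate wells and their statistics are familiar from the Sinai model [12, 13]. Kovács, Shah and Juhász [14], extending earlier work of Juhász, describe a field sweep as a sequence of two-level cluster fusions within approximate renormalization. Our qubits are these events. We prove that they determine the exact many-body overlap.

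**Rigorous tools.** Bovier and Faggionato [15] connected the low spectrum of Sinai's walk to extrema of its potential. Collin, Giacomin and Hu [16] justified Fisher's picture for a classical random-field chain. From numerical analysis we borrow pivoted elimination [17] and the stability of polar factors under multiplicative perturbations [18].

## 5 Discussion

**What a fidelity-based learner sees.** The ground states are positive vectors, so their overlaps determine the data set up to a unitary. Near criticality this data set varies on the scale $L^{-2/3}$. That scale differs from both the sample-to-sample shift $L^{-1/2}$ and the clean scale $L^{-1}$. A standard collapse of typical susceptibilities would return $\nu=3/2$, which is neither of Fisher's exponents.

**Limitations.** The results are asymptotic, and $\eta$ is far from optimized. We report no simulations and claim no accuracy at a given $L$. We do not analyze network training or the 3D classical part of [1]. Outside this model, identifying the fidelity exponent with $1+\psi$ remains heuristic. The restriction on additive scans is substantive: when a field changes sign, the ground-state parity flips and the overlap vanishes.

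**Future directions.** It is natural to ask whether (iii) persists when $L\to\infty$ before $\varepsilon\to0$, and whether it has a higher-dimensional analogue.

## 6 Conclusion

At the critical point of the random Ising chain, the fidelity is governed by a Poisson family of two-level systems. This yields the exponents $2/3$, $4/3$ and $3/2$, an explicit stable law, and provably consistent unsupervised estimates of $h_c$ and $\psi$.

## References

1. B. Yee, W. Collins, P. Koh, M. Rutkowski, arXiv:2602.14928 (2026).
2. P. Zanardi, N. Paunković, Phys. Rev. E 74, 031123 (2006).
3. M. Rams, B. Damski, Phys. Rev. Lett. 106, 055701 (2011).
4. D. S. Fisher, Phys. Rev. B 51, 6411 (1995).
5. S. Garnerone, N. T. Jacobson, S. Haas, P. Zanardi, arXiv:0808.4140.
6. N. T. Jacobson, S. Garnerone, S. Haas, P. Zanardi, arXiv:0903.2069.
7. P. Pfeuty, Phys. Lett. A 72, 245 (1979).
8. P. Zanardi, M. Cozzini, P. Giorda, J. Stat. Mech. L02002 (2007).
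9. R. Vasseur, J. E. Moore, arXiv:1505.05889.
10. I. Komissarov, T. Holder, R. Queiroz, arXiv:2508.14962.
11. S.-K. Ma, C. Dasgupta, C.-K. Hu, Phys. Rev. Lett. 43, 1434 (1979).
12. P. Le Doussal, C. Monthus, D. S. Fisher, arXiv:cond-mat/9811300.
13. C. Monthus, P. Le Doussal, arXiv:cond-mat/0407289.
14. I. A. Kovács, N. Shah, R. Juhász, arXiv:2610.11411 (2026).
15. A. Bovier, A. Faggionato, arXiv:math/0509385.
16. O. Collin, G. Giacomin, Y. Hu, arXiv:2305.12413.
17. J. Demmel et al., Linear Algebra Appl. 299, 21 (1999).
18. R.-C. Li, BIT 37, 67 (1997).
19. T. Lindvall, *Lectures on the Coupling Method* (Wiley, 1992).
20. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, Ch. XVIII.
21. P. Biane, J. Pitman, M. Yor, Bull. Amer. Math. Soc. 38, 435 (2001).

## Appendix A: Exact Decimation

Put $\kappa=\ln^2L$. We write $\lesssim$ for an inequality up to a power of $\ln L$. A quantity is *negligible* if it is $O(L^{-k})$ for every $k$, and $\approx$ means equality up to a negligible error. Site $n\in\{1,\dots,2L\}$ has position $\lfloor n/2\rfloor$, and $Y(n)$ is the value of $Y$ there. The drift of $Y$ is $d=-\mathbb E\ln h_i$, so $|d|\asymp|h-h_c|$.

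In both scans, $c\le\partial_h\ln h_i\le C$ and $|\partial_h^2\ln h_i|\le C$. The steps of $Y$ and their overshoots have uniformly exponential tails.

### A.1 Factorization

Initially every site is alive. The *slope* between consecutive living sites $m,n$ is $\ln(\varphi_m\varphi_n)$. A missing neighbor counts as infinite slope.

Each step removes a consecutive pair $p,q$ of least slope $\gamma$. Call them *partners*, and put $\gamma_p=\gamma_q=\gamma$ and $\Omega=e^{-\gamma}$. If the living sites appear in the order $q^*,p,q,p^*$, or its reverse, then $p^*$ and $q^*$ are the *parents* of $p$ and $q$. Minimality gives $r_n:=\varphi_n/\varphi_{n^*}\le1$. Set $r_n=0$ if there is no parent. Neither $\gamma$ nor the slopes at a living site ever decrease.

The *cell* of $n$ consists of $n$ and its descendants so far. We use two facts.

- **(E1)** The cell of a living site $n$ is the set of sites of its parity between its living neighbors, and $n$ maximizes $\varphi$ on it. Hence, between consecutive living sites, $Y$ stays between its end values.
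- **(E2)** Suppose $i$ equals or descends from a child $j$ of $n$, and $\varphi_i\ge e^{-t}\varphi_n$. Then $r_j\ge e^{-t}$, and $Y$ oscillates by at most $t+\max(\gamma_j,0)$ between $i$ and $n$.

The first follows by induction on the steps. For the second, apply (E1) to each parent link from $i$ to $n$.

Define
$$\beta_n=e_n-r_ne_{n^*},\qquad c_n=\sum_{j\in\mathrm{cell}(n)}\frac{\varphi_j}{\varphi_n}e_j .$$
With final cells, $\langle c_n,\beta_j\rangle=\delta_{nj}$. Let $s$ be the sign of the coupling between $p$ and $q$. Subtracting $s\Omega(\beta_p\beta_q^T+\beta_q\beta_p^T)$ leaves a matrix of the same form as $K$ on the remaining sites. Thus, exactly,
$$K=\sum_{\rm steps}s\Omega(\beta_p\beta_q^T+\beta_q\beta_p^T),\qquad Kc_p=s\Omega\beta_q. \tag{2}$$

**Lemma 1.** *Outside an event of negligible probability, the following hold for all $h$.*

- *(R1) For $i<j$, $|Y_j-Y_i-(j-i)d|\le\kappa\sqrt{j-i}$. The same holds for $\dot Y$ and $\dot d$.*
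- *(R2) An interval on which $Y$ oscillates by at most $\Gamma\ge1$ has length at most $\kappa^2\Gamma^2$.*
- *(R3) The matrix $\Lambda$ with columns $c_n$ satisfies $\|\Lambda\|_{\rm op}\lesssim1$.*

*Proof.* Since $Y$ and $\dot Y$ are $CL$-Lipschitz in $h$, it suffices to prove the walk estimates with slack on a polynomial grid. Bernstein's inequality gives (R1). In any $C\Gamma^2$ steps the walk leaves a strip of width $2\Gamma$ with probability bounded below, which gives (R2).

For (R3), consider a row or column of $\Lambda$. Its entries lie in $[0,1]$. By (E1), each entry above $e^{-\kappa}$ corresponds to a visit to $[-\kappa,\kappa]$ made before exceeding $\kappa$. The walk here is $\pm Y$, recentered at the given site and run left or right.

If $|d|\le\kappa^{-2}$, the walk rises by $5\kappa$ in $C\kappa^2$ steps with probability at least $1/4$. There are then at most $\kappa^4$ visits, except with negligible probability. If $|d|>\kappa^{-2}$, (R1) excludes visits after $C\kappa^6$ steps. All row and column sums are thus $\lesssim1$, and Schur's test applies. ∎

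We work on this event from now on.

### A.2 The derivative of $S$

Just before $n$ is removed, let $f_n$ and $g_n$ be the unit vectors along $c_n$ and the current $c_{n^*}$. Put
$$\tan\theta_n=r_n\frac{\|c_n\|}{\|c_{n^*}\|},\qquad u_n=\cos\theta_n f_n-\sin\theta_n g_n,\qquad z_n=\sin\theta_n f_n+\cos\theta_n g_n .$$
If there is no parent, take $\theta_n=0$ and $g_n=0$. The vector $z_n$ is proportional to $\varphi$ on the merged cell, and $u_n$ is orthogonal to it. Cells are nested or disjoint, so the $u_n$ are orthonormal.

Call $n$ *resonant* if $r_n\ge e^{-\kappa}$. A step is *good* if both its sites $n$ satisfy:

- **(G1)** $n$ has no resonant child $j$ with $\gamma_j>\gamma-\kappa$.
- **(G2)** If $n$ is resonant, then $n^*$ has no such child removed earlier, and both slopes at $n^*$ after the step are at least $\gamma+\kappa$.

A site $p$ with a parent is *isolated* if the steps removing $p$ and $p^*$ are good, $p^*$ is not resonant, and $p^*$ has no resonant child removed after $p$. In that case $z_p\approx u_{p^*}$.

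**Proposition 2.** *At a good step, $Su_p\approx su_q$. For any set $\mathcal P$ of isolated sites, let*
$$\mathcal A=\sum_{p\in\mathcal P}\frac{\dot r_p}{r_p}\sin\theta_p\cos\theta_p\,(f_pg_p^T-g_pf_p^T).$$
*Then*
$$\|\dot S-[\mathcal A,S]\|^2\lesssim1+\sum_{j\notin\mathcal P,\ j\text{ resonant}}(1+|\gamma_j|)^4. \tag{3}$$

*Proof.* In an eigenbasis of $K$, the derivative of $\operatorname{sgn}$ in a direction $P$ has entries $2P_{ij}/(|E_i|+|E_j|)$ when $E_iE_j<0$. Its other entries vanish. Denote it by $Q(x,y)$ for $P=xy^T+yx^T$, and by $\mathcal D(Z)$ for $P=ZK+KZ^T$. Then
$$\|\mathcal D(Z)\|\le3\|Z\|,\qquad \Omega\|Q(x,y)\|\le2\|x\|_*\|y\|_*,\qquad Q(x,Sx)=0, \tag{4}$$
where $\|x\|_*^2=\langle x,\Omega|K|^{-1}x\rangle\le\|x\|\,\|\Omega K^{-1}x\|$. Also $\mathcal D(xy^T)=Q(x,Ky)$, and $\mathcal D(Z)=[Z,S]$ for antisymmetric $Z$.

*Step 1: good steps give approximate eigenvectors.* For a living site $m$, put $v_m=e_m-c_m/\|c_m\|^2$, using its current cell. Expand $v_m=\sum_j\langle c_j,v_m\rangle\beta_j$. Only current proper descendants $j$ of $m$ contribute, with coefficients of size at most $2L\varphi_j/\varphi_m$. By (2),
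$$\|\Omega K^{-1}\beta_j\|\le\sqrt{2L}\,e^{\gamma_j-\gamma}.$$

Let $n\in\{p,q\}$ and $\rho_n=(\|c_n\|\cos\theta_n)^{-1}$. Both $\rho_n$ and $1/\rho_n$ are polynomially bounded, and
$$\beta_n=\rho_nu_n+(v_n-r_nv_{n^*}),\qquad c_n=u_n/\rho_n+\|c_n\|\sin\theta_n\,z_n .$$
Conditions (G1) and (G2) make $\Omega K^{-1}(v_n-r_nv_{n^*})$ negligible.

The vector $z_n$ is orthogonal to every $\beta_j$ removed so far. Hence $\|Kz_n\|$ is at most twice the larger remaining coupling at $n^*$. It follows that $\sin\theta_n\,Kz_n/\Omega\approx0$. For resonant $n$ this is (G2), and otherwise it follows from $\sin\theta_n\le\sqrt{2L}\,r_n$.

Put $E=\Omega\rho_p\rho_q$. Substitution in (2) gives
$$Ku_p=sE(u_q+\alpha_q+\alpha_q'),\qquad \Omega K^{-1}\alpha_q\approx0,\quad \alpha'_q\approx0, \tag{5}$$
and the same with $p,q$ exchanged. The norms of $\alpha_n$ and $\Omega K^{-1}\alpha'_n$ are polynomially bounded. So both errors have negligible $*$-norm.

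Let $\tilde u_n=u_n+\alpha_n'$. Then $(EK^{-1}\mp1)(\tilde u_p\pm s\tilde u_q)\approx0$. On the spectral subspace of the opposite sign, this operator has modulus $1+E|K|^{-1}$. The component there is therefore negligible in both norms, and so is $Su_p-su_q$. By (4) and (5),
$$\Omega Q(\beta_p,\beta_q)\approx0,\qquad \mathcal D(u_nu_n^T)\approx0,\qquad \sin\theta_n\,\mathcal D(u_nz_n^T)\approx0. \tag{6}$$

*Step 2: differentiate.* Identity (2) holds for all $h$ when the order of removal is frozen. Hence
$$\dot S=\sum_{\rm steps}\frac{\dot\Omega}{\Omega}\,\mathcal D(\beta_pc_p^T)-\sum_n\dot r_n\,\mathcal D(e_{n^*}c_n^T), \tag{7}$$
with $|\dot\Omega/\Omega|\le C|p-q|$ and $|\dot r_n|\le Cr_n|n-n^*|$. Good steps contribute negligibly to the first sum, by (6). Nonresonant sites contribute negligibly to the second sum and to $\mathcal A$.

Let $p\in\mathcal P$ be resonant, and drop its subscript. Since $v_{p^*}$ has negligible $*$-norm, we may replace $\dot r e_{p^*}c_p^T$ by $(\dot r/r)\tan\theta\,gf^T$. Now
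$$gf^T=\cos^2\theta\,zu^T-\sin^2\theta\,uz^T+\sin\theta\cos\theta\,(zz^T-uu^T).$$
Apply (6) at the steps removing $p$ and $p^*$, using $z\approx u_{p^*}$. Up to a negligible error, the term of $p$ in (7) becomes
$$(\dot r/r)\sin\theta\cos\theta\;\mathcal D(uz^T-zu^T).$$
Since $uz^T-zu^T=fg^T-gf^T$, these terms sum to $[\mathcal A,S]$.

*Step 3: the remaining terms.* They sum to $\mathcal D(\sum_nb_nc_n^T)$ for certain vectors $b_n$. By (4) and (R3), its squared norm is $\lesssim\sum_n\|b_n\|^2$.

Each bad step can be charged to a resonant $j$ with $\gamma_j\ge\gamma-\kappa$ that belongs to the step or is a child of one of its sites. Each $j$ is charged at most twice, and isolated sites are never charged. By (E1) and (R2), all lengths $|p-q|$ and $|j-j^*|$ associated with $j$ are $\lesssim(1+|\gamma_j|)^2$. This proves (3). ∎

## Appendix B: Reduction to Double Wells

### B.1 Counting ties

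Let $\Gamma\ge\kappa^3$ and $1\le t\le\Gamma/3$. Two sites form a *$t$-tie of scale $\Gamma$* if, just before some step with $\gamma\in[\Gamma,2\Gamma)$:

- they are next-nearest living neighbors;
- their heights differ by at most $t$;
- both slopes between them are at most $3\Gamma$.

A resonant site removed at this scale forms a $\kappa$-tie with its parent.

A tie has length $\ell\lesssim\Gamma^2$. By (R1), $|d|\ell\le t+\kappa\sqrt\ell$ and $\Gamma\le t+2\kappa\sqrt\ell$. Consequently
$$\Gamma\le3\kappa\sqrt\ell\le6\kappa^2/|d|. \tag{8}$$

For such $\Gamma$, cut the chain into blocks of length $\lfloor\Gamma^2/\kappa^5\rfloor$. By (R1), the sites alive when $\gamma\ge\Gamma$ are more than ten block lengths apart. So there are $\lesssim L/\Gamma^2$ of them. Each maximizes $\varphi$ among the sites of its parity in its block.

A tie thus forces two block maxima of $\ln\varphi$ to agree within $t$. Condition on all increments outside one intermediate block. By the Berry–Esseen theorem, the agreement has probability $\lesssim t/\Gamma$. Therefore, at each fixed $h$,
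$$\mathbb E\,\#\{t\text{-ties of scale }\Gamma\}\lesssim Lt/\Gamma^3. \tag{9}$$

Now fix $h_0$ as in Theorem 1. The *window* is $|h-h_0|\le\varepsilon_*$. Set
$$\tau=L^{8\eta},\quad \Gamma_0=L^{1/3-20\eta},\quad \Gamma_1=L^{1/3-3\eta},\quad \Gamma_2=L^{1/3+3\eta},\quad D=L^{0.9}.$$
A *large tie* is a $10\tau$-tie of scale $2^k\Gamma_0$ for some $k\ge0$.

**Lemma 3.** *With probability $1-o(1)$:*

- *(a) Throughout the window, every large tie has scale below $\Gamma_2$.*
- *(b) At each $h$ in the window, large ties are farther than $D$ from each other and from the chain ends.*
- *(c) At $h_0$, within distance $D/2$ on each side of a large tie, $Y$ passes both above and below the heights of its two sites.*

*Proof.* (a) A large tie of scale $\Gamma$ anywhere in the window forces block maxima at $h_0$ to agree within $\lesssim\tau+\varepsilon_*\Gamma^2$. Summed over $\Gamma\ge\Gamma_2$, the expected number of such agreements is
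$$\lesssim L\tau/\Gamma_2^3+L\varepsilon_*/\Gamma_2\le2L^{-\eta}.$$

(b) Use the blocks of scale $\Gamma_0$. A large tie of scale $O(\Gamma_2)$ forces agreement within $11\tau$ at $h_0$. For two distinct ties, some block lies strictly inside one and outside the span of the other. Integrate first over that block, and then over a block inside the other tie. The joint probability is $\lesssim(\tau/\Gamma_0)^2$. The expected number of close pairs is therefore
$$\lesssim LD\,\Gamma_2^4\tau^2/\Gamma_0^{10}=L^{-0.1+228\eta}. \tag{10}$$
The expected number of ties near an end is $\lesssim D\Gamma_2^2\tau/\Gamma_0^5=L^{-0.1+114\eta}$.

(c) Beyond the end block of a tie, the increments are independent of the agreement event. By gambler's ruin and (R2), they fail to move $Y$ by $2\Gamma_0$ in both directions within $D/3$ steps with probability $\lesssim\Gamma_0/\sqrt D$. The expected number of failures is $\lesssim L\Gamma_2^2\tau/(\Gamma_0^4\sqrt D)\le L^{-0.1}$. ∎

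### B.2 A fixed list of qubits

For an even site $q$, let $I^-$ and $I^+$ be the maximal runs of positions immediately to its left and right on which $Y<Y(q)$. Require both to be nonempty and to end inside the chain. Put
$$R^\pm=\tfrac12\ln\sum_{i\in I^\pm}e^{2(Y(q)-Y_i)},\qquad x=R^+-R^-.$$
Each $R^\pm$ is within $\ln L$ of the depth of its run. Let $\ell$ be the distance between the two deepest points. Let $e^\pm$ be the unit vector proportional to $\varphi$ on the odd sites of $I^\pm$. For odd $q$, exchange the parities, $Y$ with $-Y$, and left with right.

Let $\mathcal W$ be the list of these *double wells* at $h_0$ that satisfy $|x|\le\tau$ and $\Gamma_1\le R^-\le3\Gamma_2$. For $k\in\mathcal W$, set
$$\vartheta_k(h)=\Theta\big(x_k+\mu\ell_k(h-h_0)\big).$$

**Proposition 4.** *Uniformly for $h,h'$ in the window,*
$$\sqrt{-\ln F(h,h')}=\Big(-\sum_{k\in\mathcal W}\ln\cos\frac{\vartheta_k(h)-\vartheta_k(h')}2\Big)^{1/2}+o_{\mathbb P}(1).$$
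*Moreover,*
$$\sqrt{\chi(h_0)}=\Big(\sum_{k\in\mathcal W}\frac{\mu^2\ell_k^2}{16\cosh^2x_k}\Big)^{1/2}+o_{\mathbb P}(L^{2/3}).$$

*Proof.* Assume the conclusions of Lemma 3. Ignore the finitely many $h$ at which two values $Y_i$ coincide. We describe even $q$, the other case being symmetric.

*Step 1: double wells are ties.* Suppose that, at some $h$ in the window, the runs of $q$ have depths at least $\Gamma_1/2$ and differing by at most $2\tau$. When $q$ is removed, list the living sites as $q^*,p,q,p^*,m$.

By (E1), $p$ is the bottom of one run, and $p^*$ lies in the other with $Y(p^*)\le Y(p)$. Hence $(p,p^*)$ is a large tie. This conclusion does not use Lemma 3.

We have $Y(q^*)\ge Y(q)$ and $Y(m)\ge Y(q)-2\tau$. By Lemma 3(b), neither $(q^*,q)$ nor $(q,m)$ is a large tie. So $q^*$ and $m$, if present, lie above $Y(q)+10\tau$, and $p^*$ is the bottom of its run.

By (E1) and (R2), $Y$ exceeds $Y(q)+10\tau$ within distance $\lesssim\Gamma_2^2$ on each outer side. By (E2), (R2) and Lemma 3(b), every point of either cell within height $10\tau$ of its bottom is within distance $\lesssim\Gamma_0^2$ of that bottom. The same reasoning gives this shape around any resonant $p$ with $\gamma_p\ge2\Gamma_1$.

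Across the window, height differences on this stretch change by $\lesssim\varepsilon_*\Gamma_2^2=L^{-\eta}\tau$. So the two bottoms stay in the same neighborhoods, and the depths seen from the highest point between them change by $o(\tau)$. Each $k\in\mathcal W$ therefore supplies one site $p_k(h)$ at each $h$. Every resonant site with $\gamma_p\ge2\Gamma_1$ arises in this way.

*Step 2: these sites are isolated.* After $p$ is removed, both slopes at $p^*$ exceed $\gamma_p+10\tau$. Any failure of isolation would therefore produce a second large tie. That tie would contain $p$, $q$, $p^*$, or the partner $q'$ of $p^*$. In the last case its resonant site has $\gamma_j\ge\gamma_{p^*}-\kappa$, so Lemma 3(a) gives $|q'-p^*|\lesssim\Gamma_2^2$. Every case contradicts Lemma 3(b).

*Step 3: integrate.* Apply Proposition 2 with $\mathcal P=\{p_k(h)\}$. The right side of (3) is bounded by the sum over all resonant sites with $\gamma_j<2\Gamma_1$. By (9), that sum has mean $\lesssim L\Gamma_1=L^{4/3-3\eta}$.

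By Step 1 and (R1), the vectors $f_p,g_p$ agree with $e_k^\pm$, in some order, up to $\lesssim\varepsilon_*\Gamma_0^2=L^{-39\eta}$. To the same accuracy, $\ln\tan\theta_p=\pm(x_k+\mu\ell_k(h-h_0))$. With the same sign, $\dot r_p/r_p=\pm\mu\ell_k$ up to $\lesssim\Gamma_0^2$. By (9), $|\mathcal W|\le L^{18\eta}$ with probability $1-o(1)$. Hence
$$\mathcal B=\sum_k\dot\vartheta_k\big(e_k^+(e_k^-)^T-e_k^-(e_k^+)^T\big)$$
satisfies $\|\mathcal A-\mathcal B\|\lesssim L^{18\eta}\Gamma_2^2L^{-39\eta}=L^{2/3-15\eta}$. Markov's inequality now gives
$$\int_{\rm window}\|\dot S-[\mathcal B,S]\|\,dh=o_{\mathbb P}(1),\qquad \|\dot S-[\mathcal B,S]\|\big|_{h_0}=o_{\mathbb P}(L^{2/3}). \tag{11}$$

The rotations in $\mathcal B$ have disjoint supports. Put $U(h)=\exp\int_{h_0}^h\mathcal B$ and $\tilde S(h)=U(h)S(h_0)U(h)^T$. Differentiating $U^TSU$ shows that $\sup_h\|S-\tilde S\|=o_{\mathbb P}(1)$.

*Step 4: evaluate the determinant.* At $h_0$, the plane $P_k=\operatorname{span}(e_k^\pm)$ equals $\operatorname{span}(u_p,u_{p^*})$ up to a negligible error. To the same accuracy, $S$ maps it to $\operatorname{span}(u_q,u_{q'})$. By (E1) and Lemma 3(b, c), sites of different large ties are never partners. All the planes $P_k$ and $SP_k$ are therefore mutually orthogonal, up to negligible errors.

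It follows that the nonnegligible eigenvalues of $\frac12(\tilde S(h)-\tilde S(h'))$ are approximately $\pm\sin\frac12(\vartheta_k(h)-\vartheta_k(h'))$, each twice. These have modulus at most $2^{-1/2}$. By the Hoffman–Wielandt inequality, the eigenvalues for $S$ differ from them by $o_{\mathbb P}(1)$ in $\ell^2$.

The function $\sqrt{-\ln(1-y^2)}$ is Lipschitz on $[-0.8,0.8]$, so (1) gives the first claim. The second follows from (11) and $\|[\mathcal B,S]\|^2\approx4\sum_k\dot\vartheta_k^2$ at $h_0$. ∎

## Appendix C: Poisson Statistics and Proof of Theorem 1

### C.1 A local limit for one well

Let $X$ have the increments of $Y$ or of $-Y$ at $h_0$. Start it at 0 and kill it on its first return to $(-\infty,0]$. Let $R=\frac12\ln\sum e^{2X_k}$, summed over its positive run, and let $T$ be the time of its maximum. Let $H_\pm$ be the mean undershoots for the two signs at $h_c$. Spitzer's ladder-height identity gives $H_+H_-=\sigma^2/2$ [20].

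**Lemma 5.** *For each fixed bounded interval $I$, uniformly in $\Gamma_1/2\le y\le4\Gamma_2$,*
$$\mathbb P(R\in y+I)\sim H_\pm|I|/y^2.$$
*Given this event, $\sigma^2T/y^2$ has bounded moments of every order. It converges in law to the time a three-dimensional Bessel process takes to go from 0 to 1.*

*Proof.* The drift is $o(1/y)$. Optional stopping of the exponential martingale therefore gives the usual gambler's-ruin asymptotics. In particular, $X$ reaches $y-y^{3/4}$ with probability $\sim H_\pm/y$.

For $s\ge1$, the probability of surviving in $(0,y)$ for $sy^2$ steps is at most $Ce^{-cs}/y$. This bounds the conditional moments of the passage time. Apply the same bound at level $\delta y$, use Donsker's theorem from there, and let $\delta\to0$. The rescaled passage time converges to that of Brownian motion conditioned to reach 1 before 0, which is the stated Bessel time.

Restart at the passage point $z$, which is within $\kappa$ of $y-y^{3/4}$ except with negligible probability. The earlier path changes $R$ by $o(1)$ on the event in question. Such changes are absorbed by slightly enlarging or shrinking $I$. It remains to show
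$$\mathbb P_z(R\in y+I)\sim|I|/y,\qquad \mathbb P_z(R\in y+I,\ T>y^{1.9})\lesssim y^{-1.15}. \tag{12}$$

When $\max X\le2y$, we have $0\le R-\max X\le\ln L$ except with negligible probability. So the event requires the walk to reach $y-\kappa$ and then die before reaching $y+\kappa$. From any starting point, this has probability $\lesssim1/y$. Call this bound $(*)$.

Let $0\le v\le y^{1/4}$. Since the steps have a density, the laws of $X_n$ and $X_n+v$ differ by at most $C(1+v)/\sqrt n$ in total variation (Mineka coupling [19]). Take $n=\lfloor y\rfloor$, and couple two walks from $z$ so that they differ by exactly $v$ from time $n$ on. Before that time, both stay within $y^{0.6}$ of $z$ except with negligible probability.

Their values of $R$ near $y$ differ by $v+o(1)$, with two exceptions. The coupling may fail, with probability $O(y^{-1/4})$. Or the upper walk may climb to $y/2$ after the lower one dies, with probability $O(y^{-3/4})$. By $(*)$ and the Markov property, these exceptions change the probabilities of interest by $\lesssim y^{-5/4}$.

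Thus shifting $I$ by $v$ changes its probability by $o(1/y)$, up to the slight adjustment of $I$. On the other hand, gambler's ruin gives
$$\int_0^{y^{1/4}}\mathbb P_z(R\in y+v+I)\,dv\sim|I|\,\mathbb P_z\big(y\le\max X\le y+y^{1/4}\big)\sim|I|\,y^{-3/4}.$$
This proves the first part of (12).

If $T>y^{1.9}$, one of two things happens before the maximum. Either the walk needs more than $y^{1.8}$ steps to reach $y-\kappa$, or it then stays below $y+\kappa$ for $y^{1.8}$ steps. Each has probability $\lesssim y^{-0.15}$. Applying $(*)$ afterwards proves the second part. ∎

### C.2 Proof of Theorem 1

The walks to the left and right of a position are independent, and have opposite signs. Apply Lemma 5 to both and add the two parities. The mean density of double wells per position, with $R^-=y$, is asymptotically
$$\sigma^2y^{-4}\,dy\,dx\;\mathbb P(y^2\Sigma/\sigma^2\in d\ell), \tag{13}$$
where $\Sigma$ is the sum of two independent Bessel times.

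Integrating over $y$, the mass of lengths above $\ell$ is $\mathbb E\Sigma^{3/2}/(3\sigma\ell^{3/2})$. By [21], $\mathbb E(\pi\Sigma/2)^s=2\xi(2s)$, where $\xi$ is Riemann's xi function. Since $\xi(3)=3\zeta(3)/(2\pi)$, this mass equals $a\ell^{-3/2}$.

Let $g(x,l)\ge0$ be bounded and continuous, with
$$\sum_{j\in\mathbb Z}\ \sup_{j\le x\le j+1}g(x,l)\le C\min(l,l^2).$$
Let $L^{-2/3}\le\varepsilon\le\varepsilon_*$. The moment bounds in Lemma 5 give the dominating function $Cy^{-4}\min(\varepsilon y^2,\varepsilon^2y^4)$ for the integral over $y$. Since $\Gamma_1\ll\varepsilon^{-1/2}\ll\Gamma_2$ and $\tau\to\infty$, dominated convergence yields
$$m(g):=\mathbb E\sum_{k\in\mathcal W}g(x_k,\varepsilon\ell_k)\sim L\varepsilon^{3/2}\,\frac{3a}2\iint g(x,l)\,l^{-5/2}\,dx\,dl. \tag{14}$$

Cut the chain into segments of length $L^{0.8}$. The expected number of double wells crossing a cut is $\lesssim L^{17\eta}\Gamma_2^2/L^{0.8}$, which tends to zero. By (10), so does the expected number sharing a segment with another.

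Keep only double wells that are the sole one contained in their segment. Different segments then contribute independently, and each contributes with probability $o(1)$. The retained sum has variance $O(m(g))$. Hence the sum in (14), divided by its mean, tends to 1 in probability whenever $m(g)\to\infty$.

Take
$$g(x,l)=-\ln\cos\tfrac12\big(\Theta(x+\mu l)-\Theta(x)\big).$$
It satisfies the envelope condition because $\Theta'=1/(2\cosh x)$. Proposition 4 now gives (iii).

For $\varepsilon=L^{-2/3}$, independence gives
$$\mathbb E\exp\Big(-\sum_k g(x_k,\varepsilon\ell_k)\Big)=\exp\big(-m(1-e^{-g})\big)+o(1),$$
provided $1-e^{-g}$ satisfies the envelope condition. By (14), the limit is the Laplace functional of $\Pi$. Nonnegative combinations of the log-cosine functions give (i).

For (ii), take $g=s\mu^2l^2/(16\cosh^2x)$. The limiting exponent is
$$\Gamma(\tfrac14)\,a\,(\mu/4)^{3/2}s^{3/4}\int_{\mathbb R}\frac{dx}{\cosh^{3/2}x}=\frac{\sqrt\pi\,\Gamma(3/4)}2\,a\mu^{3/2}s^{3/4},$$
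which is the stated constant. ∎

## Appendix D: Proof of Theorem 2

**Upper bound away from criticality.** Use (3) with $\mathcal P$ empty. There are $\lesssim L/\Gamma^2$ sites removed at scale $\Gamma$, and (8) restricts resonances to $\Gamma\lesssim1/|d|$. Thus, simultaneously for all $h$,
$$\|\dot S(h)\|\lesssim\sqrt L/|h-h_c|. \tag{15}$$

**A deep dip near criticality.** Put $\ell=\lfloor L/\kappa\rfloor$ and fix a small $\delta>0$. Divide the chain into segments of length $4\ell$. On each, recenter $Y$ at $h_c$ and rescale length by $\ell$ and height by $\sqrt\ell$.

By Donsker's theorem, each rescaled path has probability bounded below of lying within $\delta$ of the polygon with successive heights $0,-2,-1,-2,0$. Some segment does so, except with probability $e^{-c\kappa}$.

For $|h-h_c|\le C_1\delta/\sqrt\ell$, that path stays within $O(\delta)$ of the polygon. Take fixed neighborhoods of radius $O(\delta\ell)$ around the two bottoms and the middle peak. Let $x(h)$ be half the logarithm of the ratio of the odd-site weights $\sum\varphi^2$ in the right and left bottoms. Then $c\ell\le\dot x\le C\ell$. For large $C_1$, $x$ changes sign in this range. So $x=o(1)$ at two consecutive grid points.

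At either point, let $q$ be the top of the middle peak, and consider the step that removes it.

- By (E1), $p$ and $p^*$ lie in the two bottoms, and $\gamma=(1+O(\delta))\sqrt\ell$.
- Going outward, neither outer flank contains a descent of size $\gamma$. So the next living peaks, if present, have rescaled height at least $-O(\delta)$.
- By (E2), all nonnegligible weight in the cells of $p$, $p^*$ and $q$ lies in the three neighborhoods. Their earlier resonant children therefore have $\gamma_j=O(\delta\sqrt\ell)$.

The step is thus good and $q$ is not resonant. Proposition 2 gives $Su_q\approx\pm u_p$.

Between the two grid points, $\Theta(x)$ changes by at least $c\ell/L$. Each of the three normalized weight vectors changes by $O(\delta\ell/L)$. Hence the line through $u_p$ turns by at least $c'\ell/L$, while $u_q$ moves by $O(\delta\ell/L)$. For small $\delta$, this gives $\|S-S'\|_{\rm op}\ge c''/\kappa$.

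**The critical field.** By (1),
$$\tfrac14\|S-S'\|_{\rm op}^2\le1-F^8\le\tfrac14\|S-S'\|^2.$$
The minimizing grid interval therefore has $\|S-S'\|\ge c''/\kappa$. It contains a point where $\|\dot S\|\ge c''L/\kappa$. Comparison with (15) gives $|\hat h-h_c|\lesssim L^{-1/2}$. Every excluded event has negligible probability.

**The exponent.** Theorem 1(iii) holds for every admissible sequence $h_0$, hence uniformly over $|h_0-h_c|\le L^{-0.45}$. Condition on the first sample and take $h_0=\hat h$. The ratio of log-fidelities tends to $2^{3/2}$ in probability, so $\hat\psi\to1/2$.

**Optimality.** We use Le Cam's two-point argument. Let $\varrho$ be the density of $w_i$. Choose a bounded, mean-zero function $b$ with $\mathbb E[b(w_i)\ln h_i]\ne0$ at $h_c$. The densities $\varrho$ and $\varrho(1+b/\sqrt L)$ have critical fields differing by order $L^{-1/2}$.

The chi-squared divergence between their $L$-fold products is at most $e^{\mathbb Eb^2}-1$. No test can therefore distinguish them with vanishing error. An estimator with error $o_{\mathbb P}(L^{-1/2})$ under both would provide such a test. ∎
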